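\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\rem}{rem}

\begin{document}

\title{Gauge-invariant description and classification of $(2{+}1)$-dimensional nonlinear evolution equations integrable by scalar linear problems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We determine which scalar auxiliary linear problems in two spatial variables, of any order and with a nondegenerate leading part, lead to nontrivial evolution equations for unconstrained gauge invariants. The answer depends on the genus of the problem, the number of lattice points inside its Newton triangle. The genus must be zero if the higher coefficients are constant, and at most one if they also vary. In these cases we find all second auxiliary problems and write the compatibility condition in manifestly gauge-invariant form. Genus zero contains the Kadomtsev--Petviashvili, Sawada--Kotera, Kaup--Kupershmidt, dispersive long-wave, and Nizhnik--Veselov--Novikov systems. Genus one gives exactly three further families. For one of them we present a new four-component system, its Miura-type transformation, and exact solutions.
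\end{abstract}

\section{Introduction}

Gauge transformations of auxiliary linear problems explain why integrable nonlinear equations often come in pairs, such as the nonlinear Schr\"odinger and Heisenberg equations, or the Kadomtsev--Petviashvili (KP) and modified KP (mKP) equations. This point of view goes back to~\cite{ZS,ZT,Kon82}. It has been extended to entire hierarchies~\cite{OR,BK,Sz}, and gauge invariants are now known for large classes of linear operators of high order~\cite{AY,HS}.

Dubrovsky and Gramolin~\cite{DG1,DG2} wrote four systems in manifestly gauge-invariant form: the KP--mKP system, the two-dimensional Kaup--Kupershmidt and Sawada--Kotera ($2D$KK--$2D$SK) system, the generalized dispersive long-wave ($2D$gDLW) system, and the Nizhnik--Veselov--Novikov (NVN) system. The first of these serves to fix the terms. In the operator $L_1=\sigma\partial_y+\partial_x^2+u_1\partial_x+u_0$, put $u_1=2\rho_x/\rho$. The transformation $\psi\to g^{-1}\psi$ multiplies the \emph{pure gauge variable} $\rho$ by $g$. It leaves $\rho L_1\rho^{-1}=\sigma\partial_y+\partial_x^2+w_0$ unchanged, so $w_0$ is a \emph{gauge invariant}. The nonlinear system splits into the KP equation for $w_0$ and a linear equation for $\rho$. All four systems are integrable in the sense that they express the compatibility of $L_1\psi=0$ and $L_2\psi=0$ through the Manakov triad~\cite{Man}
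\begin{equation}
[L_1,L_2]=BL_1,\qquad L_2=\partial_t+A, \label{triad}
\end{equation}
where $A$ and $B$ are differential operators in $x$ and $y$.

The systems in~\cite{DG2} come from three operators $L_1$, with $A$ of order at most five. The hierarchies in~\cite{OR,BK,Sz} allow $A$ of any order, but they too start from specially chosen operators $L_1$. It is natural to ask which $L_1$ can be used. In one spatial dimension, a consistency requirement of this kind is the definition of a Lax operator in~\cite{DKV}. For the related question of Laplace maps, Athorne~\cite{Ath} found that a class of third-order operators requires constraints on the invariants. We know of no classification for triad~(\ref{triad}), and we give one here.

Fix an integer $n\ge2$, a rational number $r\ge1$, and a number $\nu$ with $n-1\le\nu\le n$. Assign the \emph{weight} $i+rj$ to $\partial_x^i\partial_y^j$ and to its symbol $z_1^iz_2^j$. The terms of highest weight in an operator form its \emph{leading symbol}. We consider the problem
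\begin{equation}
L_1\psi=\Bigl(P_0(\partial_x,\partial_y)+\sum_{i<n,\ i+rj\le\nu}u_{ij}\,\partial_x^i\partial_y^j\Bigr)\psi=0, \label{L1}
\end{equation}
where $P_0=z_1^n+\dots$ has constant coefficients and all its terms have weight $n$. All functions are holomorphic near the origin. Let $P$ be the leading symbol of $L_1$; it equals $P_0$ unless $\nu=n$. Our nondegeneracy assumption is that $P(z_1,1)$ has $n$ distinct roots at the origin. The value $\nu=n-1$ is the usual normalization with constant higher coefficients, while for $\nu=n$ every coefficient except that of $\partial_x^n$ varies. The problems in~\cite{DG2} have $\nu=n-1$ and $(n,r)=(2,2)$, $(3,3)$, $(2,1)$.

We call an operator \emph{reduced} if its degree in $\partial_x$ is less than $n$. Every operator $E$ is uniquely of the form $CL_1+\rem E$ with a reduced remainder, and the weight of $\rem E$ does not exceed that of $E$. Adding $CL_1$ to $A$ only changes $B$, so we take $A$ reduced. Then~(\ref{triad}) is equivalent to
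\begin{equation}
L_{1t}=\rem(L_1A). \label{flow}
\end{equation}
This is a system of evolution equations for the $u_{ij}$ precisely when $\rem(L_1A)$ has weight at most $\nu$. We then call $A$ \emph{admissible}. Its coefficients may depend on the $u_{ij}$ in any way, local or nonlocal. We call $A$ \emph{trivial} if its usual order is at most one, since~(\ref{flow}) then describes only a change of coordinates and of gauge.

Finally, $L_1$ is \emph{generic} if, at the given $t$, the $u_{ij}$ and their derivatives in $x$ and $y$ satisfy no nonzero polynomial relation with constant coefficients. Such operators are dense, by Baire's theorem. Indeed, the tuples $(u_{ij})$ on a polydisc that obey a relation of bounded order and degree form a closed set. This set has no interior, because a small polynomial perturbation puts the jets at any finite set of points in general position.

\begin{theorem}
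Let $s=2n-2-r$.
\begin{itemize}
\item[a.] If $\nu\ge s$, every operator~(\ref{L1}) has admissible operators of arbitrarily high order. All of them are given by recursion~(\ref{rec}), and triad~(\ref{triad}) is equivalent to the manifestly gauge-invariant system~(\ref{inv}), (\ref{rho}).
\item[b.] If $\nu<s$, every admissible operator of a generic operator~(\ref{L1}) is trivial.
\end{itemize}
\end{theorem}

Define the \emph{genus} of problem~(\ref{L1}) as the number of integer points with $i,j\ge1$ and $i+rj<n$. For $\nu=n-1$, the condition $\nu\ge s$ reads $n\le r+1$, which means genus zero. For $\nu=n$, it reads $n\le r+2$, which means genus at most one. By nondegeneracy, $P$ contains a monomial $z_1^\epsilon z_2^d$ with $\epsilon\in\{0,1\}$ and $d\ge1$, so $n=\epsilon+dr$. Solving $\epsilon+(d-1)r\le2$ gives the complete list for case~\emph{a}:
\begin{center}
\begin{tabular}{cclc}
genus & $(n,r)$ & leading symbol $P$ & $\nu$\\ \hline
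0 & $(n,n)$ & $z_1^n+\sigma z_2$ & any\\
0 & $(n,n-1)$ & $z_1^n+\sigma z_1z_2$ (a quadratic form if $n=2$) & any\\
1 & $(3,3/2)$ & $z_1^3+\sigma z_2^2$ & $\ge5/2$\\
1 & $(4,2)$ & $(z_1^2+\sigma_1z_2)(z_1^2+\sigma_2z_2)$ & $4$\\
1 & $(3,1)$ & a cubic form & $3$
\end{tabular}
\end{center}
In particular, for $r=1$, a generic operator of order $n$ with simple characteristics has a nontrivial triad only for $n=2$ if its principal part is constant, and only for $n\le3$ if its principal part varies.

We prove part~\emph{a} in Sec.~2 and part~\emph{b} in Sec.~3. Sections~4 and~5 describe the systems of genus zero and genus one.

\section{Manifestly gauge-invariant systems for auxiliary linear problems of arbitrary order}

We use one standard fact about graded complete intersections (see~\cite{BH}, Ch.~3). Let $P$ and $Q_0$ be coprime weighted homogeneous polynomials of weights $n$ and $n-1$ over a field $K$, and let $G=K[z_1,z_2]/(P,Q_0)$. Then
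\begin{equation}
G_w=0\ \text{ for } w>s,\qquad \dim G_s=1,\qquad G_w\times G_{s-w}\to G_s\ \text{ is nondegenerate}. \label{CI}
\end{equation}
This applies to $Q_0=P_{z_1}$, because $P$ is monic in $z_1$ and $P(z_1,1)$ has simple roots.

Suppose that $\nu\ge s$. Let $a_w$ be the symbol of the part of $A$ of weight $w$. The commutator of $L_1$ with this part has weight at most $w+n-1$, and its symbol in that weight is
\begin{equation}
\{P,a_w\}=P_{z_1}\partial_xa_w-P_x\,\partial_{z_1}a_w+\delta_{r,1}\bigl(P_{z_2}\partial_ya_w-P_y\,\partial_{z_2}a_w\bigr). \label{bracket}
\end{equation}
Since $\rem(L_1A)=\rem[L_1,A]$, the operator $A$ is admissible exactly when
\[
\{P,a_w\}+(\text{terms linear in the }a_{w'}\text{ with }w'>w)\equiv0\pmod P
\]
for every $w>\nu-n+1$.

Let $S_w$ be the part of weight $w$ of $\mathbb C[z_1,z_2]/(P)$ at a given point $(x,y)$. The reduced monomials of weight $w$ form its basis. Multiplication by $P_{z_1}$ maps $S_w$ injectively to $S_{w+n-1}$, with cokernel $G_{w+n-1}$. This cokernel vanishes by~(\ref{CI}), because $w+n-1>\nu\ge s$. We can therefore divide by $P_{z_1}$, and admissibility becomes
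\begin{equation}
\partial_xa_w=M_w\partial_ya_w+N_wa_w+f_w,\qquad w>\nu-n+1. \label{rec}
\end{equation}
Here $M_w$ and $N_w$ are holomorphic matrices determined by $P$, with $M_w=0$ for $r>1$, and $f_w$ involves only $L_1$ and the $a_{w'}$ with $w'>w$.

We solve~(\ref{rec}) in order of decreasing weight by the Cauchy--Kovalevskaya theorem. For every $m$, this describes all admissible operators of weight at most $m$. The coefficients of weight at most $\nu-n+1$ are arbitrary functions. The others have arbitrary values at $x=0$ and are uniquely determined by these values.

We now separate the gauge degree of freedom. Let $\varepsilon$ be the coefficient of $\partial_x^{n-1}\partial_y$ in $L_1$, which is zero unless $r=1$. We introduce a nonvanishing variable $\rho$ and the operators $\widehat L$ and $\widehat A$ by
\begin{equation}
n\rho_x+\varepsilon\rho_y=u_{n-1,0}\,\rho,\qquad \widehat L=\rho L_1\rho^{-1},\qquad \partial_t+\widehat A=\rho L_2\rho^{-1}. \label{defrho}
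\end{equation}
Conjugation by a function changes only terms of weight at most $n-1$. Hence $\widehat L$ has the form~(\ref{L1}), with coefficients $w_{ij}$ in place of $u_{ij}$, and the first equation in~(\ref{defrho}) says that $w_{n-1,0}=0$. Under $\psi\to g^{-1}\psi$ we have $L_{1,2}\to g^{-1}L_{1,2}\,g$ and $\rho\to g\rho$, so $\widehat L$ and $\widehat A$ are invariant.

Let $v_0=L_2(1)$ be the free term of $L_2$. Conjugating~(\ref{triad}) by $\rho$ and applying $L_2$ to the constant $1$, we obtain
\begin{align}
&\widehat L_t=\rem(\widehat L\widehat A), \label{inv}\\
&\rho_t+\widehat A\rho=v_0\rho, \label{rho}
\end{align}
where the remainder is now taken with respect to $\widehat L$. Conversely, (\ref{inv}) and (\ref{rho}) give~(\ref{triad}) after conjugation by $\rho^{-1}$. This proves part~\emph{a}.

The gauge structure found in~\cite{DG2} for four systems is thus present in all orders:
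\begin{itemize}
\item[\emph{a}.] Subsystem~(\ref{inv}) involves only the invariants. The operator $\widehat A$ is found from~(\ref{rec}) with $w_{ij}$ in place of $u_{ij}$. Its free term $\widehat a$ is found from the vanishing of the coefficient of $\partial_x^{n-1}$ in~(\ref{inv}), which prescribes $n\widehat a_x+\varepsilon\widehat a_y$. For $\nu=n$, the coefficients of weight one remain free and correspond to changes of coordinates.
\item[\emph{b}.] Equation~(\ref{rho}) is linear in the pure gauge variable, and it is the only equation containing $v_0$.
\end{itemize}

In the gauge $\rho=1$, only subsystem~(\ref{inv}) remains. The gauge $u_{00}=v_0=0$ gives a modified system. In this gauge $\widehat L\rho=0$, that is,
\begin{equation}
w_{00}=-\rho^{-1}(\widehat L-w_{00})\rho, \label{miura}
\end{equation}
where the right-hand side does not contain $w_{00}$. The modified system consists of $\rho_t+\widehat A\rho=0$ and equations~(\ref{inv}) for the $w_{ij}$ with $(i,j)\ne(0,0)$, with~(\ref{miura}) substituted in them. On its solutions, $e=\widehat L_t-\rem(\widehat L\widehat A)$ is a function, and
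\[
0=(\widehat L\rho)_t=\widehat L_t\rho-\widehat L\widehat A\rho=e\rho .
\]
Hence $e=0$, and~(\ref{miura}) is a Miura-type transformation from the modified system to~(\ref{inv}).

\section{Auxiliary linear problems without nontrivial gauge-invariant systems}

In this section, $L=L_1$ is generic and $A$ is reduced and admissible, so that
\begin{equation}
LA-A'L=R \label{adm}
\end{equation}
for some $A'$ and some $R$ of weight at most $\nu$.

The idea is to perturb $L$ by a short wave with wave vector $k=(k_1,k_2)$. Such a wave couples points $z$ and $z+k$ of the curve $P=0$ and has frequency $a(z+k)-a(z)$, where $a$ is the leading symbol of $A$. This form of a dispersion law is familiar from the work of Zakharov and Schulman~\cite{ZSch}. For $\nu<s$ there are more such pairs of points than field variables, and a duality of Cayley--Bacharach type~\cite{EGH} forces all the frequencies to coincide. We carry out this argument algebraically.

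Let $F$ be the field of germs of meromorphic functions of $x$ and $y$, let $\overline F$ be its algebraic closure, and put
\[
K=\overline F(k_1,k_2),\qquad Q=P(z+k)-P(z),\qquad I=(P,Q)\subset K[z],\qquad \mathcal R=K[z]/I.
\]
We write $\mathcal R_{\le w}$ and $\mathcal R_{<w}$ for the images of the polynomials of the indicated weights in $z$. The leading form of $Q$ in $z$ is $Q_0=k_1P_{z_1}+\delta_{r,1}k_2P_{z_2}$. It is coprime to $P$, because the irreducible factors of $P$ are defined over $\overline F$, and one that divided $Q_0$ would divide $P_{z_1}$.

\begin{lemma}
Let $A=b(y)\partial_y+A_1$, where $b$ may be zero and $A_1$ has weight $m>0$ and leading symbol $a$. Then $\Omega=a(z+k)-a(z)$ satisfies $\Omega\,\mathcal R_{\le\nu}\subset\mathcal R_{\le\nu}$.
\end{lemma}

\begin{proof}
Put $A_1'=A'-b\partial_y$. The operator $LA_1-A_1'L=R-[L,b\partial_y]$ has weight at most $n$, so $A_1'$ also has leading symbol $a$. Fix one field variable $u=u_{ij}$.

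\emph{Linearization.} The space of K\"ahler differentials of $F$ over $\mathbb C$ is a left module over $D=F[\partial_x,\partial_y]$, and $d$ commutes with $\partial_x$ and $\partial_y$~\cite{Joh}. In characteristic zero, algebraically independent elements have linearly independent differentials. Since $L$ is generic, the differentials of the field variables are therefore independent over $D$.

The ring $D$ is a left and right Ore domain~\cite{MR}. Hence these differentials remain independent after extension of scalars to its skew field of fractions. We choose a linear functional $\ell$ over this skew field that equals $1$ on $du$ and vanishes on the differentials of the other field variables. As $f$ runs over the finitely many coefficients of $L$, $A$, $A'$, and $R$, the fractions $\ell(df)$ have a common right denominator. That is, $\ell(df)T\in D$ for some nonzero $T\in D$.

Let $\varphi$ be an indeterminate function and put $\delta f=\bigl(\ell(df)T\bigr)\varphi$. On the ring generated by these coefficients and their derivatives, $\delta$ is a derivation commuting with $\partial_x$ and $\partial_y$. We have $\delta L=(T\varphi)\partial_x^i\partial_y^j$. Applying $\delta$ to~(\ref{adm}) gives
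\begin{equation}
LX-YL-Z=A_1'\,\delta L-\delta L\,A_1, \label{lin}
\end{equation}
where $X=\delta A$, $Y=\delta A'$, and $Z=\delta R+[b\partial_y,\delta L]$. The coefficients of these operators are linear in $\varphi$ and its derivatives. The weight of $Z$ is at most $\nu$, because $b_x=0$.

\emph{Normalization.} We change $X$, $Y$, and $Z$, keeping~(\ref{lin}) and the bound on $Z$. A left multiple of $L$ in $X$ can be absorbed in $Y$, so we make $X$ reduced. If $X_0$ is the part of $X$ of weight at most $\nu-n+1$, then $LX_0=X_0L+[L,X_0]$ can be absorbed in $Y$ and $Z$, so we make $X_0=0$. If $\nu=n$, we also move a multiple of $L$ from $Z$ to $YL$ to make $Z$ reduced.

\emph{Symbols.} Assign to $(\partial_x^\alpha\partial_y^\beta\varphi)\,\partial_x^{i'}\partial_y^{j'}$ the symbol $k_1^\alpha k_2^\beta z_1^{i'}z_2^{j'}$ and the \emph{total weight} $\alpha+i'+r(\beta+j')$. In the highest total weight, left multiplication by $L$ acts as $P(z+k)$ and right multiplication acts as $P(z)$. The same holds for $A_1$ and $A_1'$ with $a$ in place of $P$. Let $\overline T$ be the leading symbol of $T$, and let $N$ be its weight plus $i+rj+m$. The right-hand side of~(\ref{lin}) has total weight at most $N$, and its symbol in total weight $N$ is $\overline T(k)\,\Omega\,z_1^iz_2^j$.

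Suppose that one of $LX$, $YL$, $Z$ has total weight greater than $N$. In the highest total weight that occurs among them, we get $P(z+k)\overline X-\overline YP-\overline Z=0$ with symbols $\overline X,\overline Y,\overline Z$ that are not all zero. Thus
\[
Q\overline X-\overline Z=(\overline Y-\overline X)P .
\]
If $\overline X\ne0$, let $X_*$ be its leading form in $z$. The weight of $Q_0X_*$ exceeds $\nu$, so $Q_0X_*$ is the leading form of the left-hand side and is divisible by $P$. Then $P$ divides $X_*$, which is impossible because $X$ is reduced. Hence $\overline X=0$ and $\overline Z=-\overline YP$. Since $Z$ is reduced, $\overline Z=\overline Y=0$, a contradiction.

We can therefore take the part of~(\ref{lin}) of total weight $N$:
\begin{equation}
\overline T(k)\,\Omega\,z_1^iz_2^j=P(z+k)\overline X-\overline YP-\overline Z . \label{symb}
\end{equation}
So $\Omega z_1^iz_2^j\in\mathcal R_{\le\nu}$. The monomials attached to the field variables span $\mathcal R_{\le\nu}$, and the lemma follows.
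\end{proof}

\begin{lemma}
The ideal $I$ contains no nonzero polynomial of weight less than $n-1$. If $\nu<s$ and $\Omega\,\mathcal R_{\le\nu}\subset\mathcal R_{\le\nu}$, then $\Omega\equiv c\pmod I$ for some $c\in K$.
\end{lemma}

\begin{proof}
Write a nonzero element of $I$ as $f_1P+f_2Q$, with the larger of the weights of the two summands as small as possible. If their leading forms cancelled, the leading forms of $f_1$ and $f_2$ would be $hQ_0$ and $-hP$ for some $h$. Replacing $f_1,f_2$ by $f_1-hQ,f_2+hP$ would then lower that weight. Hence the leading forms of elements of $I$ lie in $(P,Q_0)$. This proves the first assertion and shows that $\mathcal R_{\le w}/\mathcal R_{<w}=G_w$.

By~(\ref{CI}), $\mathcal R=\mathcal R_{\le s}$. Let $\pi\colon\mathcal R\to G_s\cong K$ be the projection, and consider the pairing $\pi(fh)$. The orthogonal complement of $\mathcal R_{\le\nu}$ clearly contains $\mathcal R_{<s-\nu}$. It is no larger: by~(\ref{CI}), an element with a nonzero class in $G_w$, $w\ge s-\nu$, pairs nontrivially with a polynomial of weight $s-w\le\nu$. Multiplication by $\Omega$ is symmetric for this pairing, so it preserves $\mathcal R_{<s-\nu}$.

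Since $1\in\mathcal R_{<s-\nu}$, we have $\Omega\equiv h$ for a polynomial $h$ of weight $w<s-\nu$. Suppose that $h$ is not constant, so that $w\ge1$. Let $l$ be the least integer with $w+l\ge s-\nu$. Then $0<l<s-\nu$, and hence $hz_1^l$ is congruent to a polynomial of weight less than $s-\nu$. Their difference is a nonzero element of $I$ of weight
\[
w+l<s-\nu+1\le n-r\le n-1 .
\]
This contradicts the first assertion.
\end{proof}

\begin{lemma}
Let $n>r+1$, and let $a\in F[z]$ be weighted homogeneous of weight $m>0$ and not divisible by $P$. If $a(z+k)-a(z)\equiv c\pmod I$ with $c\in K$, then $a$ is linear in $z$.
\end{lemma}

\begin{proof}
If $m\le r$, then $a$ is a combination of $z_1^m$ and $z_2$. The polynomial $a(z+k)-a(z)-c$ lies in $I$ and has weight less than $n-1$. It is therefore zero, and $a$ is linear. We now assume that $m>r$ and derive a contradiction.

Write $r=q/p$ in lowest terms. Over $\overline F$,
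\[
P=z_1^\epsilon\prod_l\bigl(z_1^q-\mu_l^qz_2^p\bigr),\qquad\epsilon\in\{0,1\},
\]
with distinct nonzero $\mu_l^q$. Each component of the curve $P=0$ has a parametrization $z(\zeta)=(\mu\zeta^p,\zeta^q)$, with $\mu=0$ for the line $z_1=0$.

Fix a component $\Gamma'$. Let $\Gamma$ be any other component if $r=1$, and any component with $\mu\ne0$ if $r>1$. At a general point of $\Gamma'\times\Gamma$ the two tangents are not parallel, so the map $(z',z)\mapsto k=z'-z$ has dense image. We may thus substitute $k=z'-z$ in the congruence, after clearing its denominators. Writing $c=c_1/c_2$ with coprime polynomials $c_1$ and $c_2$, we find that
\begin{equation}
c_2(z'-z)\bigl(a(z')-a(z)\bigr)=c_1(z'-z)\quad\text{on }\Gamma'\times\Gamma. \label{fe}
\end{equation}
At $z=0$ this gives $c_2a=c_1$ on $\Gamma'$. By coprimality, $c_2$ does not vanish identically on $\Gamma'$. So $c$ is regular and equal to $a$ at a general point $z'\in\Gamma'$, and
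\[
c\bigl(z'-z(\zeta)\bigr)=a(z')+O(\zeta^{pm}),\qquad pm>q.
\]

We expand this relation in $\zeta$, writing $\partial_1,\partial_2$ for derivatives in $k_1,k_2$. If $r>1$, the coefficient of $\zeta^p$ gives $\partial_1c(z')=0$. If $p>1$, the coefficient of $\zeta^q$ gives $\partial_2c(z')=0$. If $p=1$, it gives
\[
\frac{(-\mu)^q}{q!}\,\partial_1^qc(z')=\partial_2c(z').
\]
In this last case, $n>r+1$ provides two choices of $\Gamma$ with different $\mu^q$, so $\partial_1^qc(z')=\partial_2c(z')=0$. This also covers $r=1$.

In every case the gradient of $c$ vanishes along $\Gamma'$. Hence $a$ is constant on $\Gamma'$ and equal to $a(0)=0$. Since $\Gamma'$ was arbitrary and $P$ has no repeated factors, $P$ divides $a$, a contradiction.
\end{proof}

We can now prove part~\emph{b}. Let $\nu<s$, which implies $n>r+1$, and let $A$ have positive weight. Its leading symbol is reduced and so is not divisible by $P$. By Lemmas~1--3 with $b=0$, this symbol is linear. If its weight is one, $A$ is trivial. Otherwise $r>1$ and $A=b\,\partial_y+A_1$, where $A_1$ has weight less than $r$ and contains only $\partial_x$. By~(\ref{bracket}), the part of $\rem(LA)$ of weight $n+r-1>\nu$ is $b_xz_2P_{z_1}$, and therefore $b_x=0$. Applying Lemmas~1--3 again, with this $b(y)$, we see that $A_1$ has order at most one. The theorem is proved.

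We note that for generic $L$ and any $\nu$, a reduced $A$ of positive weight has $\rem(LA)\ne0$. To see this, suppose that $R=0$ and repeat the proof of Lemma~1 with $b=0$, $u=u_{00}$, and $Z=0$, using only the first normalization. A relation $P(z+k)\overline X=\overline YP$ again forces $\overline X=\overline Y=0$, so~(\ref{symb}) gives $\Omega\in I$. Then~(\ref{fe}) holds with $c_1=0$, $c_2=1$, and setting $z=0$ shows that $P$ divides $a$, which is false. Consequently, the flow of a nontrivial operator in part~\emph{a} differs from the flow of every trivial one.

\section{Manifestly gauge-invariant integrable systems of genus zero}

For $r=n$ and $\nu=n-1$, problem~(\ref{L1}) is the Zakharov--Shabat problem~\cite{ZS}. For $n=2$ and $n=3$, definition~(\ref{defrho}) gives the invariants used in~\cite{DG2} for the KP--mKP and $2D$KK--$2D$SK systems. For $r=\nu=n-1\ge2$, in the gauge $u_{01}=0$, the operator $\partial_x^{-1}L_1$ is of the type studied in~\cite{Sz}. The existence of flows in these two series is therefore known. The theorem adds that there are no other series with $\nu=n-1$.

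The remaining case is $(n,r)=(2,1)$. In characteristic coordinates,
\[
L_1=\partial_{\xi\eta}^2+u_1\partial_\xi+v_1\partial_\eta+u_0 ,
\]
with the invariants $w_1=u_{1\xi}-v_{1\eta}$ and $w_2=u_0-u_{1\xi}-u_1v_1$. Second-order operators $A$ give the $2D$gDLW system. For third-order $A$, the system in~\cite{DG1,DG2} carries the constraint $w_1=0$, whereas part~\emph{a} says that no constraint is needed. The constraint arises in~\cite{DG1} because $B$ is taken to be a function.

To see this explicitly, we use the normalization $u_1=\rho_\eta/\rho$ of~\cite{DG2}. Then $\widehat L=(\partial_\xi-V)\partial_\eta+w_2$, where $V_\eta=w_1$. For $\widehat A=\partial_\xi^3+a_1\partial_\xi+a_0$ and $A'=\widehat A+B$ containing only $\partial_\xi$, the triad splits into
\[
-V_t=(\partial_\xi-V)\widehat A-A'(\partial_\xi-V),\qquad w_{2t}=(\partial_\xi-V)\widehat A_\eta+w_2\widehat A-A'w_2 .
\]
The positive powers of $\partial_\xi$ give
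\[
B=3V_\xi\partial_\xi+a_{1\xi}+3V_{\xi\xi}+3VV_\xi,\qquad a_{1\eta}=3w_{2\xi},\qquad a_{0\eta}=3(Vw_2)_\xi ,
\]
and the free terms give
\begin{equation}
\begin{split}
&V_t=-\bigl(V_{\xi\xi}+3VV_\xi+V^3+a_1V+a_0\bigr)_\xi,\\
&w_{2t}=-\bigl(w_{2\xi\xi}-3Vw_{2\xi}+3V^2w_2+a_1w_2\bigr)_\xi .
\end{split} \label{DS3}
\end{equation}
The flow with leading term $\partial_\eta^3$ is obtained by symmetry.

With $V=U_\xi/U$ and $w_2=U\widetilde U$, system~(\ref{DS3}) is the known third-order Davey--Stewartson flow (see, e.g.,~\cite{BK}). It has two reductions of interest:
\begin{enumerate}
\item The choice $V=a_0=0$ gives the NVN equation. Its modified system in the sense of~(\ref{miura}) is the modified NVN equation of Konopelchenko~\cite{Kon90}.
\item The choice $\widetilde U=U$, $a_0=a_{1\xi}/2$ gives the modified NVN equation of Bogdanov~\cite{Bog}.
\end{enumerate}

\section{Manifestly gauge-invariant integrable systems of genus one}

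We have not found the three families of genus one in the literature. We begin with $(n,r)=(3,3/2)$ and $\nu=5/2$:
\begin{equation}
L_1\psi=\bigl(\partial_x^3+\partial_y^2+u_{11}\partial_x\partial_y+u_{20}\partial_x^2+u_{01}\partial_y+u_{10}\partial_x+u_{00}\bigr)\psi=0. \label{g1}
\end{equation}
The pure gauge variable $\rho$ and four invariants, which we denote by $w_0,\dots,w_3$, are defined by
\begin{equation}
\begin{split}
&u_{20}=3\frac{\rho_x}{\rho},\qquad w_3=u_{11},\qquad w_2=u_{01}-\frac{2\rho_y+w_3\rho_x}{\rho},\\
&w_1=u_{10}-\frac{3\rho_{xx}+w_3\rho_y}{\rho},\qquad w_0=u_{00}-\frac{M\rho}{\rho},
\end{split}
\end{equation}
where $M=\partial_x^3+\partial_y^2+w_3\partial_x\partial_y+w_2\partial_y+w_1\partial_x$. Then $\widehat L=M+w_0$, and we take
\[
\widehat A=\partial_x^2+\tfrac23w_3\partial_y+\alpha\partial_x+\beta .
\]
The commutator $[\widehat L,\widehat A]$ is computed from $[\widehat L,\partial_x^2]=-2\widehat L_x\partial_x-\widehat L_{xx}$ and
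\[
[\widehat L,f]=3f_x\partial_x^2+(3f_{xx}+w_3f_y)\partial_x+(2f_y+w_3f_x)\partial_y+(Mf).
\]
In $\widehat L_t=[\widehat L,\widehat A]-B\widehat L$, the terms with $\partial_x^2\partial_y$ cancel. The terms with $\partial_x^3$, $\partial_y^2$, and $\partial_x^2$ give
\begin{equation}
B=3\alpha_x,\qquad \alpha=\tfrac19w_3^2+\tfrac49\partial_x^{-1}w_{3y},\qquad \beta=\tfrac23w_1-\alpha_x-\tfrac13\partial_x^{-1}(w_3\alpha_y).
\end{equation}
The remaining terms and Eq.~(\ref{rho}) give the manifestly gauge-invariant system
\begin{align}
&\rho_t=-\rho_{xx}-\tfrac23w_3\rho_y-\alpha\rho_x-\beta\rho+v_0\rho, \label{s0}\\
&w_{3t}=w_{3xx}-2w_{2x}+2\alpha_y-2w_3\alpha_x-\alpha w_{3x}, \label{s1}\\
&w_{2t}=-w_{2xx}-\tfrac23w_3w_{2y}-\alpha w_{2x}-3\alpha_xw_2+\tfrac23Mw_3+2\beta_y+w_3\beta_x, \label{s2}\\
&w_{1t}=-w_{1xx}-\tfrac23w_3w_{1y}-\alpha w_{1x}-3\alpha_xw_1+M\alpha+3\beta_{xx}+w_3\beta_y-2w_{0x}, \label{s3}\\
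&w_{0t}=-w_{0xx}-\tfrac23w_3w_{0y}-\alpha w_{0x}-3\alpha_xw_0+M\beta. \label{s4}
\end{align}

This system also illustrates part~\emph{b}. The normalization $\nu=2$ means $w_3=0$. Then $\alpha_x=0$, and~(\ref{s1}) imposes the constraint $w_{2xx}=0$.

In the gauge $u_{00}=v_0=0$, Eqs.~(\ref{s0})--(\ref{s3}) with $w_0=-M\rho/\rho$ form a modified system for $\rho,w_1,w_2,w_3$. By Sec.~2, this expression for $w_0$ is a Miura-type transformation to system~(\ref{s1})--(\ref{s4}).

Exact solutions come from the zeros of the Wronskian tau functions of the KP hierarchy (for these functions and the motion of their zeros, see~\cite{FN,Kri}). Put
\[
\theta=\lambda t_1-\lambda^2x+\lambda^3y-\lambda^4t .
\]
Let $\ell_1,\dots,\ell_N$ be finite linear combinations of values and derivatives at fixed points of the $\lambda$ plane. Put $f_l=\ell_l(e^\theta)$, and let $\tau$ be the Wronskian of $f_1,\dots,f_N$ in $t_1$. We show that \emph{every simple zero $t_1=\phi(x,y,t)$ of $\tau$ gives a solution of (\ref{s1})--(\ref{s4}) with $w_3=3\phi_x$.}

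The Wronskian of $f_1,\dots,f_N,e^\theta$ equals $(\tau\lambda^N-\tau_{t_1}\lambda^{N-1}+\dots)e^\theta$ and is annihilated by all the $\ell_l$. Let $\psi$ be its restriction to $t_1=\phi$. All derivatives of $\psi$ are also annihilated by the $\ell_l$, and $e^{-\theta}\partial_x^i\partial_y^j\psi$ is a polynomial in $\lambda$ of degree exactly $N-1+2i+3j$.

Since $\tau_{t_1}\ne0$, the $N$ conditions $\ell_l(he^\theta)=0$ are independent on polynomials $h$ of degree at most $N$. For $m\ge1$, their solutions of degree at most $N-1+m$ therefore form a space of dimension $m$. The numbers $2i+3j$ with $i<3$ take each of the values $0,2,3,4,\dots$ once. Hence the derivatives of $\psi$ with $i<3$ and $2i+3j\le m$ give a basis of this space.

The function $\psi_{xxx}+\psi_{yy}$ belongs to the space with $m=5$, and $\psi_t+\psi_{xx}$ belongs to the space with $m=3$. Expanding them in the basis is a triangular linear problem. It gives $L_1\psi=0$ with $L_1$ of the form~(\ref{g1}), and $L_2\psi=0$ with $A=\partial_x^2+b\,\partial_y+\dots$. The highest powers of $\lambda$ give $w_3=3\phi_x$ and $b=2\phi_x=\frac23w_3$. The reduced operator $L_{1t}-\rem(L_1A)$ annihilates $\psi$ and is therefore zero, which proves the claim.

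For example, $N=1$ and $\tau=t_1^2-2x$ give the stationary solution
\[
w_3=3(2x)^{-1/2},\qquad w_2=-4(2x)^{-3/2},\qquad w_1=-3(2x)^{-2},\qquad w_0=0 ,
\]
with $\alpha=(2x)^{-1}$ and $\beta=0$. Adding terms $\lambda^mt_m$ with $m\ge5$ to $\theta$ gives, by the same argument, simultaneous solutions of higher flows.

For the other two families, the lowest nontrivial operators $A$ are also explicit. They have weight two, so admissibility only requires that $P$ divide $\{P,a\}$.

For $(n,r)=(4,2)$, write $P=P_1P_2$ with $P_l=z_1^2+\sigma_l(x,y,t)z_2$, and take
\begin{equation}
A=\frac{1}{\sigma_2-\sigma_1}\bigl(\partial_x^2+\sigma_2\partial_y\bigr). \label{A42}
\end{equation}
Its symbol is congruent to $z_2$ modulo $P_1$ and to $0$ modulo $P_2$. By~(\ref{bracket}), each $P_l$ divides $\{P_l,a\}$, and so $P$ divides $\{P,a\}$.

For $(n,r)=(3,1)$, the operator $L_1$ is an arbitrary third-order operator with simple characteristics, $P=\prod_{l=1}^3(z_1-\mu_lz_2)$. Choose functions $\phi_l$ with $\phi_{lx}=\mu_l\phi_{ly}$ and $\phi_{ly}\ne0$, and constants $\kappa_l$. Let $A$ have the symbol
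\begin{equation}
a=\sum_{l=1}^3\frac{\kappa_l}{\phi_{ly}^2}\prod_{j\ne l}\frac{z_1-\mu_jz_2}{\mu_l-\mu_j}. \label{A31}
\end{equation}
Then $P(\nabla\phi_l)=0$ and $a(\nabla\phi_l)=\kappa_l$. Differentiating these identities in $x$ and $y$ and substituting in~(\ref{bracket}), we find that $\{P,a\}=0$ at $z=\nabla\phi_l$. The form $\{P,a\}$ thus vanishes on all three lines $z_1=\mu_lz_2$ and is divisible by $P$.

With the free term chosen as in Sec.~2, operators~(\ref{A42}) and~(\ref{A31}) give the lowest manifestly gauge-invariant systems~(\ref{inv}), (\ref{rho}) of these two families.

\section{Conclusion}

A nondegenerate scalar problem~(\ref{L1}) gives nontrivial evolution equations for unconstrained gauge invariants exactly when $\nu\ge2n-2-r$. This leaves two infinite series of genus zero and three families of genus one, and in each of them every flow has the form~(\ref{inv}), (\ref{rho}). The classification does not cover matrix problems, degenerate leading symbols, or systems in which the coefficients obey additional constraints. We have not studied the Hamiltonian structure or the inverse scattering transform for the systems of genus one.

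\end{document}
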